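\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{MainTheorem}{Main Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bbA{\mathbb{A}}
\def\bbC{\mathbb{C}}
\def\bbP{\mathbb{P}}
\def\bbQ{\mathbb{Q}}
\def\bbZ{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\Hom{\mathrm{Hom}}
\def\Mor{\mathrm{Mor}}
\def\Sing{\mathrm{Sing}}
\def\Spec{\mathrm{Spec}}
\def\Sym{\mathrm{Sym}}
\def\Grass{\mathrm{Grass}}
\def\Pic{\mathrm{Pic}}
\def\NS{\mathrm{NS}}
\def\ch{\mathrm{ch}}
\def\sa{\mathrm{sa}}
\def\sst{\mathrm{sst}}
\def\semi{\mathrm{semi}}
\def\Dtop{\Delta^{\bullet}_{\mathrm{top}}}
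\def\colim{\mathop{\mathrm{colim}}}
\def\ra{\rightarrow}

\begin{document}
\title{Semi-topological comparison theorems\\ for open and singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Friedlander and Walker have constructed semi-topological $K$-theory in two ways, from spaces of algebraic maps and from algebraic families, and have shown in \cite[Theorem 1.4]{FWComp} that the constructions agree on weakly normal projective varieties. We prove that they agree on all weakly normal quasi-projective varieties, and that the agreement already holds for spaces of maps to any projective variety. We also show that two basic theorems of the smooth case do not extend to normal projective varieties: the rational isomorphism with morphic cohomology, asserted for all projective varieties in \cite{CL}, and the Mayer--Vietoris property.
\end{abstract}

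\section*{Introduction}

Let $X$ be a quasi-projective and $Y$ a projective complex variety. The morphisms from $X$ to $Y$ form a topological space $\Mor(X,Y)$, in which a sequence converges when it converges uniformly on compact sets and has bounded degree \cite{FLDual,FWFun}. Letting $Y$ range over symmetric powers of projective spaces, one obtains the morphic cohomology $L^tH^n(X)$ of Friedlander and Lawson \cite{FLCoc,FrCoc}. With Grassmannians one obtains the semi-topological $K$-theory $K^{\semi}(X)$ of Friedlander and Walker \cite{FWSemi}. In \cite{FWComp} these authors have given a second construction $K^{\sst}(X)$, which sees only algebraic families of maps and is much easier to relate to algebraic $K$-theory. They prove that the natural map $K^{\sst}(X)\ra K^{\semi}(X)$ is an equivalence when $X$ is weakly normal and projective. When $X$ is not projective the spaces $\Mor(X,Y)$ are no longer varieties. To our knowledge the comparison has remained open in that case, even for smooth affine varieties, and later work has simply adopted the second definition \cite{FWHand}, \cite[\S 2]{AH}.

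Two other questions concern singular varieties. For smooth varieties the Chern character is a rational isomorphism from $K^{\sst}$ to morphic cohomology \cite{FWRat}, and morphic cohomology has the Mayer--Vietoris property \cite{FrCoc,FrBO}. Cohen and Lima-Filho have asserted in \cite[Theorem 1]{CL} that the Chern character is a natural rational isomorphism for every projective variety. The Bloch--Ogus properties are obtained in \cite{FrBO} only after the theory has been redefined on singular varieties.

This paper settles the three questions. It has two parts. Part \ref{PartI} describes the method of Friedlander and Walker and the reason why it stops at projective varieties, and collects their definitions. The new results are in part \ref{PartII}. Section \ref{SecFam} shows that a continuous semialgebraic family of morphisms is induced from an algebraic one. The comparison is deduced from this in section \ref{SecComp}, and section \ref{SecSing} contains two counterexamples. Theorems \ref{ThmComp}, \ref{ThmCh} and \ref{ThmMV} and corollary \ref{CorK} may be summarized as follows.

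\begin{MainTheorem}\leavevmode
\begin{enumerate}
\item[(a)] Let $X$ be a weakly normal quasi-projective variety. For every projective variety $Y$ the natural map
\[
\Hom(\Dtop\times X,Y)\ra\Sing\,\Mor(X,Y)
\]
is a weak equivalence. In particular $K^{\sst}(X)\ra K^{\semi}(X)$ is an equivalence.
\item[(b)] On normal projective varieties the functors
\[
K_0^{\semi}(-)_{\bbQ}\qquad\textrm{and}\qquad\bigoplus_{t\geq0}L^tH^{2t}(-)_{\bbQ}
\]
are not isomorphic. They are distinguished by the morphism $\bbP^2\times\bbP^2\ra\Sym^2\bbP^2$.
\item[(c)] There is a normal projective surface with a Zariski open cover $X=U\cup V$ such that the sequence
\[
E(X)\ra E(U)\oplus E(V)\ra E(U\cap V)
\]
is not exact, even rationally, for $E=L^1H^2$ and for $E=K_0^{\semi}$.
\end{enumerate}
\end{MainTheorem}

\subsection*{Convention and notation}

A variety is a reduced quasi-projective scheme over $\bbC$, possibly reducible, and $X(\bbC)$ carries the analytic topology. The degree of a Zariski closed subset of $\bbP^m$ is the sum of the degrees of its irreducible components.

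A variety $X$ is weakly normal if every finite bijective morphism of varieties $X'\ra X$ is an isomorphism. Normal varieties are weakly normal. Every variety $T$ has a weak normalization $T^w\ra T$, which is finite and bijective. A product of weakly normal varieties is weakly normal \cite[\S 5]{GT}.

A map is called semialgebraic when its graph is semialgebraic; continuity is not part of this definition. For a compact semialgebraic set $K$, we write $\cC(K)$ for the $\bbC$-algebra of continuous functions $K\ra\bbC$ and $\cS(K)$ for the subalgebra of those that are semialgebraic. The standard facts (S1)--(S6) on semialgebraic sets and (H1)--(H4) on Hilbert schemes are stated in the appendix.

\part{}\label{PartI}

\section{Friedlander and Walker's method}

Suppose that $X$ is projective. The functor $T\mapsto\Hom(T\times X,Y)$ is then represented by an open subscheme of a Hilbert scheme, whose complex points form the space $\Mor(X,Y)$. Every singular simplex of $\Mor(X,Y)$ is thus induced from an algebraic family, the universal one. This is the basis of the comparison in \cite{FWComp}.

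The conclusion already fails for $X=\bbA^1$ and $Y=\bbP^1$. Consider the morphisms
\[
f_0=0,\qquad f_k(x)=\frac{e^{-1/k}x}{1-kx}\quad (0<k\leq1).
\]
They form a continuous path in $\Mor(\bbA^1,\bbP^1)$. Suppose that this path is induced from a morphism $\Spec\,A[x]\ra\bbP^1$ with $A\subset\cC([0,1])$. The preimages of $\infty$ and $1$ are disjoint, so some polynomial in $A[x]$ takes the value $0$ at $x=1/k$ and the value $1$ at $x=1/(k+e^{-1/k})$ for all $k>0$. But the distance between these points is exponentially small in $1/k$, while the derivative of the polynomial grows polynomially.

So one cannot lift all simplices. We shall lift the semialgebraic ones, and show that they suffice to compute both homotopy types. The main step is a Nullstellensatz with parameters, proposition \ref{PropEq}.

\section{Overview of the semi-topological theories}\label{SecOver}

In this section $X$ is a non-empty weakly normal variety and $Y$ is a non-empty projective variety.

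\subsection*{Step 1: Function spaces}

Choose a projective closure $\overline X$ of $X$, put $\partial X=\overline X\setminus X$, and embed $W=\overline X\times Y$ in some $\bbP^m$. To a morphism $f:X\ra Y$ we attach the Zariski closed subset
\[
G_f=\mathrm{graph}(f)\cup(\partial X\times Y)\subset W .
\]
Its degree differs by a bounded amount from that of the closure of the graph. Let $\Mor_d(X,Y)$ be the set of morphisms with $\deg G_f\leq d$, with the topology of uniform convergence on compact subsets of $X(\bbC)$. Then
\[
\Mor(X,Y)=\colim_d\Mor_d(X,Y)
\]
with the colimit topology. This is the topology of convergence with bounded degree of \cite{FLDual}. It coincides with the topology that Friedlander and Walker define by means of Chow varieties \cite[\S 3]{FWFun}.

\subsection*{Step 2: Singular complexes}

For a presheaf $F$ on varieties, $F(\Delta^n_{\mathrm{top}})$ is defined in \cite{FWComp} as the filtered colimit of the $F(T)$ over all continuous maps $\Delta^n\ra T(\bbC)$ from the standard simplex. By Jouanolou's device such a map factors through an affine variety, hence through $\Spec\,A$ for a finitely generated subalgebra $A$ of $\cC(\Delta^n)$. For a reduced $\bbC$-algebra $R$, put
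\[
F(R)=\colim_{A\subset R}F(\Spec\,A),
\]
where $A$ runs over the finitely generated subalgebras. Then $F(\Dtop)=F(\cC(\Delta^{\bullet}))$.

For $F=\Hom(-\times X,Y)$ this simplicial set is written $\Hom(\Dtop\times X,Y)$. A morphism $T\times X\ra Y$ gives a family of bounded degree by (H1), hence a continuous map $T(\bbC)\ra\Mor(X,Y)$. This defines the comparison map
\begin{equation}\label{CompMap}
\Hom(\Dtop\times X,Y)\ra\Sing\,\Mor(X,Y).
\end{equation}

\subsection*{Step 3: $K$-theory}

The theories of this step and the next send disjoint unions to products, so we take $X$ connected. The spectrum $K^{\semi}(X)$ is the group completion, with respect to Whitney sum, of
\[
\Mor(X,\Grass)=\coprod_r\colim_N\Mor(X,\Grass_r(\bbC^N)).
\]
For projective $X$ this is also the holomorphic $K$-theory of \cite{CL}. The spectrum $K^{\sst}(X)$ is the realization of $K(\Dtop\times X)$, where $K$ is connective algebraic $K$-theory. We use two results of Friedlander and Walker, which hold for every quasi-projective $X$.
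\begin{enumerate}
\item[(K1)] \cite[\S 1]{FWComp} The spectrum $K^{\sst}(X)$ is equivalent to the group completion of $\Hom(\Dtop\times X,\Grass)$, and the map $K^{\sst}(X)\ra K^{\semi}(X)$ is obtained from (\ref{CompMap}) by group completion.
\item[(K2)] \cite[\S 3]{FWComp} The map $K(X)\ra K^{\sst}(X)$ is an equivalence modulo every integer $n>0$.
\end{enumerate}

\subsection*{Step 4: Morphic cohomology}

Let $C_0(\bbP^t)=\coprod_d\Sym^d\bbP^t$ be the monoid of effective zero-cycles, and denote degreewise group completion by $(-)^+$. The group $L^tH^n(X)$ is the homology in degree $2t-n$ of the cone of the map of simplicial abelian groups
\[
\big[\Sing\,\Mor(X,C_0(\bbP^{t-1}))\big]^+\ra\big[\Sing\,\Mor(X,C_0(\bbP^{t}))\big]^+ ;
\]
see \cite{FLCoc,FrCoc}. For projective $X$ there is a natural ring homomorphism \cite[\S 5]{FLCoc}
\[
\Phi:\bigoplus_tL^tH^{2t}(X)\ra\bigoplus_tH^{2t}(X(\bbC),\bbZ).
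\]
It sends the class of $f:X\ra\Sym^d\bbP^t$ to the composite of $f$ with the map to $\Sym^{\infty}(\bbP^t/\bbP^{t-1})=K(\bbZ,2t)$.

\part{}\label{PartII}

\section{Semialgebraic families}\label{SecFam}

We keep the notation of section \ref{SecOver} and let $K$ be a compact semialgebraic set.

\begin{definition}
A \emph{semialgebraic family} over $K$ is a continuous map $\varphi:K\ra\Mor(X,Y)$ such that the associated map $K\times X(\bbC)\ra Y(\bbC)$ is semialgebraic. The semialgebraic families over the standard simplices form a simplicial subset $\Sing^{\sa}\Mor(X,Y)$ of $\Sing\,\Mor(X,Y)$.
\end{definition}

\noindent The purpose of this section is to establish two properties of these families.
\begin{enumerate}
\item[(a)] They compute the homotopy type of $\Mor(X,Y)$.
\item[(b)] The semialgebraic families over $K$ are exactly the elements of $F(\cS(K))$, where $F=\Hom(-\times X,Y)$.
\end{enumerate}

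\subsection{The semialgebraic structure of function spaces}

\begin{lemma}\label{LemHaus}
Morphisms $f_n:X\ra Y$ converge to a morphism $f$ uniformly on compact sets if and only if $G_{f_n}$ converges to $G_f$ in the Hausdorff metric.
\end{lemma}

\begin{proof}
Choose metrics on $\overline X(\bbC)$ and $Y(\bbC)$, and give $W(\bbC)$ their maximum. The points of $\overline X(\bbC)$ at distance at least $\epsilon$ from $\partial X$ form a compact subset $X_\epsilon$ of $X(\bbC)$. Every point of $W(\bbC)$ that does not lie over $X_\epsilon$ is within $\epsilon$ of $\partial X\times Y$. So if $f_n$ and $f$ are $\epsilon$-close on $X_\epsilon$, the Hausdorff distance between $G_{f_n}$ and $G_f$ is at most $\epsilon$.

Conversely, suppose that $G_{f_n}\ra G_f$ and let $x_n\ra x$ in $X(\bbC)$. Every accumulation point of $(x_n,f_n(x_n))$ is a point of $G_f$ over $x$, so it equals $(x,f(x))$. As $Y(\bbC)$ is compact, $f_n(x_n)\ra f(x)$. The same holds along any subsequence, and this gives uniform convergence on compact sets.
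\end{proof}

\begin{proposition}\label{PropSing}
Every compact subset of $\Mor(X,Y)$ has bounded degree, and the inclusion
\[
\Sing^{\sa}\Mor(X,Y)\ra\Sing\,\Mor(X,Y)
\]
is a weak equivalence.
\end{proposition}

\begin{proof}
Enumerate the Hilbert polynomials of the non-empty closed subschemes of $W$. Let $H_j$ be the projective scheme parametrizing the subschemes whose polynomial is among the first $j$. Let $Q_j$ be the set of supports of these subschemes, with the Hausdorff metric.

By (H4) the surjection $H_j(\bbC)\ra Q_j$ is continuous. Hence $Q_j$ is compact, and it is the quotient of $H_j(\bbC)$ by the closed equivalence relation of having the same support. This relation is semialgebraic by (S1). By (S5) we may regard $Q_j$ as a semialgebraic set in such a way that $H_j(\bbC)\ra Q_j$ is semialgebraic. The incidence set
\[
I_j=\{(Z,w)\in Q_j\times W(\bbC): w\in Z\}
\]
is the image of the universal subscheme, so it is semialgebraic.

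Let $M_j$ be the set of morphisms $f$ with $G_f\in Q_j$, with the topology of uniform convergence on compact sets. By lemma \ref{LemHaus} the map $f\mapsto G_f$ identifies $M_j$ with a subspace of $Q_j$. This subspace consists of those $Z$ that contain $\partial X\times Y$ and have exactly one point over each point of $X(\bbC)$. Indeed for such a $Z$ the projection $Z\cap(X\times Y)\ra X$ is proper and bijective, hence finite, hence an isomorphism since $X$ is weakly normal. By (S1) the subspace $M_j$ is therefore semialgebraic.

A point of $Q_j$ is determined by its fibre in $I_j$. So by (S1) a map $\varphi:K\ra M_j$ is semialgebraic if and only if the set $\{(k,w):w\in G_{\varphi(k)}\}$ is semialgebraic. This means precisely that the associated map $K\times X(\bbC)\ra Y(\bbC)$ is semialgebraic.

By (H1) each $M_j$ is contained in some $\Mor_d(X,Y)$, and conversely. Thus $\Mor(X,Y)=\colim_jM_j$. Since $Q_j$ is compact, $M_j=M_{j+1}\cap Q_j$ is closed in the metrizable space $M_{j+1}$. It follows that every compact subset of $\Mor(X,Y)$ lies in some $M_j$, which proves the first assertion. It also follows that the inclusion in the statement is the colimit of the maps $\Sing^{\sa}M_j\ra\Sing\,M_j$. These are weak equivalences by (S6).
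\end{proof}

\subsection{Equations with continuous coefficients}

The equations of the members of a family of varieties need not vary continuously. We correct this by raising them to a power and projecting orthogonally onto the ideal.

\begin{proposition}\label{PropEq}
Let $\Gamma\subset K\times\bbP^m(\bbC)$ be a closed semialgebraic set whose fibres $\Gamma_k$ are non-empty, Zariski closed and of bounded degree. Then $\Gamma$ is the common zero set of finitely many homogeneous polynomials in $\cS(K)[z_0,\ldots,z_m]$.
\end{proposition}

\begin{proof}
By (H1) the $\Gamma_k$, with their reduced structure, are parametrized by a finite union $H$ of Hilbert schemes. Let $\eta:K\ra H(\bbC)$ be the classifying map, and let $D_0$ and $N$ be as in (H2) and (H3). Fix a Hermitian product on each space $\bbC[z]_D$ of forms of degree $D$. For $D\geq D_0$ and $h\in H(\bbC)$, let $\Pi_D(h)$ be the orthogonal projection of $\bbC[z]_D$ onto the subspace $I_{h,D}$ of forms that vanish on the scheme $Z_h$. By (H2) it is a continuous semialgebraic function of $h$.

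The point $\eta(k)$ is the unique $h$ such that $I_{h,D_0}$ is the space of forms of degree $D_0$ vanishing on the set $\Gamma_k$. So $\eta$ is semialgebraic by (S1).

We argue by induction on $\dim K$, starting from the empty set. By (S2) there is a closed semialgebraic subset $L\subset K$ of smaller dimension such that $\eta$ is continuous on $K\setminus L$.

\medskip\noindent
(a) \emph{Equations over $K\setminus L$.} Let $\delta$ be the distance to $L$, or the constant $1$ if $L$ is empty. For each monomial $z^\alpha$ of degree $D_0$ consider
\[
k\mapsto\delta(k)\,\Pi_{D_0}(\eta(k))(z^\alpha).
\]
Orthogonal projections have norm at most one, so this form has coefficients in $\cS(K)$. These finitely many forms vanish on $\Gamma$. For $k\notin L$ they span $I_{\eta(k),D_0}$, and hence cut out $\Gamma_k$.

\medskip\noindent
(b) \emph{Equations over $L$.} By induction, finitely many forms with coefficients in $\cS(L)$ cut out $\Gamma$ over $L$. Replacing each of them by its products with $z_0^{D_0},\ldots,z_m^{D_0}$, we may assume that their degrees are at least $D_0$. Let $P$ be one of them, of degree $e$. Extend its coefficients to $K$ by (S3), and set
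\[
\widetilde P(k)=\Pi_{Ne}(\eta(k))\big(P(k)^N\big).
\]
The form $\widetilde P(k)$ vanishes on $\Gamma_k$ for all $k$, and it equals $P(k)^N$ for $k\in L$. As a function of $k$ it is semialgebraic, and continuous on the open set $K\setminus L$.

We check continuity at a point $k\in L$. Let $k_n\ra k$ in $K$. Since $H(\bbC)$ is compact, it is enough to treat the case where $\eta(k_n)$ converges to some $h$. By (H4) the sets $\Gamma_{k_n}$ converge to the support of $Z_h$. As $\Gamma$ is closed, this support is contained in $\Gamma_k$, so $P(k)$ vanishes on it. By (H3) we get $P(k)^N\in I_{h,Ne}$. Therefore
\[
\lim_n\widetilde P(k_n)=\Pi_{Ne}(h)\big(P(k)^N\big)=P(k)^N=\widetilde P(k).
\]
Thus the forms $\widetilde P$ have coefficients in $\cS(K)$, vanish on $\Gamma$, and cut out $\Gamma$ over $L$. Together with the forms of (a) they cut out $\Gamma$.
\end{proof}

\subsection{Algebraization of families}

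For a finitely generated subalgebra $A\subset\cS(K)$ we write $\iota:K\ra(\Spec\,A)(\bbC)$ for the evaluation map. Its image is Zariski dense. The next lemma is a form of the classical Nullstellensatz for semialgebraic functions \cite[\S 2.6]{BCR}.

\begin{lemma}\label{LemLoj}
Let $E$ be a constructible subset of $\Spec\,A$ containing $\iota(K)$. There is a finitely generated algebra $A\subset A'\subset\cS(K)$ such that $\Spec\,A'\ra\Spec\,A$ has image in $E$.
\end{lemma}

\begin{proof}
The complement of $E$ is a finite union of sets of the form $\{f_1=\cdots=f_r=0,\ g\neq0\}$, and it suffices to avoid one of them. Put $s=\sum_i|f_i|^2\in\cS(K)$. By hypothesis $g$ vanishes at every point of $K$ where $s$ does. By (S4) we have $|g|^n\leq cs$ on $K$ for some $n$ and $c$.

Let $u$ be the function equal to $g^{n+1}/s$ where $s\neq0$ and to $0$ elsewhere. Since $|u|\leq c|g|$, it belongs to $\cS(K)$. Let $A'$ be generated over $A$ by the functions $u\overline{f_i}$. The identity
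\[
g^{n+1}=\sum_i(u\overline{f_i})f_i
\]
shows that a prime of $A'$ containing all the $f_i$ contains $g$.
\end{proof}

\begin{proposition}\label{PropAlg}
Let $F=\Hom(-\times X,Y)$. Evaluation is a bijection from $F(\cS(K))$ to the set of semialgebraic families over $K$.
\end{proposition}

\begin{proof}
An element of $F(\cS(K))$ is represented by a morphism $\Spec\,A\times X\ra Y$, and composing with $\iota$ gives a semialgebraic family. The family determines the morphism, because $\iota(K)\times X(\bbC)$ is Zariski dense in the reduced scheme $\Spec\,A\times X$. This proves injectivity.

Let $\varphi$ be a semialgebraic family and put
\[
\Gamma=\{(k,w):w\in G_{\varphi(k)}\}\subset K\times W(\bbC).
\]
Its complement in $K\times W(\bbC)$ is the open set of triples $(k,x,y)$ with $x\in X(\bbC)$ and $y\neq\varphi(k)(x)$. So $\Gamma$ is closed and semialgebraic. Its fibres have bounded degree by proposition \ref{PropSing}.

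Choose equations for $\Gamma$ as in proposition \ref{PropEq}. Let $A\subset\cS(K)$ be generated by their coefficients and put $T=\Spec\,A$. The equations define a closed subset $Z$ of $T\times X\times Y$ whose fibre over $\iota(k)$ is the graph of $\varphi(k)$.

By Chevalley's theorem, the points $t\in T(\bbC)$ such that $Z_t(\bbC)\ra X(\bbC)$ is bijective are the closed points of a constructible subset of $T$. This subset contains $\iota(K)$. After enlarging $A$ as in lemma \ref{LemLoj}, we may assume that it is all of $T$.

Let $Z'$ be the preimage of $Z$ in $T^w\times X\times Y$, with its reduced structure. The projection $Z'\ra T^w\times X$ is proper and bijective. Its target is weakly normal, so it is an isomorphism. Thus $Z'$ is the graph of a morphism $g:T^w\times X\ra Y$.

Finally $T^w(\bbC)\ra T(\bbC)$ is a semialgebraic homeomorphism. Hence $\iota$ lifts to a continuous semialgebraic map $K\ra T^w(\bbC)$, that is, to a homomorphism $\cO(T^w)\ra\cS(K)$. The image of $g$ in $F(\cS(K))$ induces $\varphi$.
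\end{proof}

\section{Comparison of the two constructions}\label{SecComp}

\subsection{Comparison of singular complexes}

It remains to pass from semialgebraic to continuous functions. As in the proof of \cite[Theorem 2.3]{AH}, we reduce to representable presheaves.

\begin{lemma}\label{LemRes}
For every presheaf of sets $F$ on affine varieties, the map $F(\cS(\Delta^\bullet))\ra F(\cC(\Delta^\bullet))$ is a weak equivalence.
\end{lemma}

\begin{proof}
If $F$ is represented by $T$, this is the map $\Sing^{\sa}T(\bbC)\ra\Sing\,T(\bbC)$ of (S6). The lemma therefore holds for coproducts of representable presheaves.

In general the bar construction gives a simplicial presheaf $P_\bullet$, whose terms are such coproducts, and a sectionwise weak equivalence $P_\bullet\ra F$. Filtered colimits preserve weak equivalences, so $P_\bullet(R)\ra F(R)$ is a weak equivalence for every reduced $\bbC$-algebra $R$. Consider the square
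\[
\begin{array}{ccc}
\mathrm{diag}\,P_\bullet(\cS(\Delta^\bullet))&\longrightarrow&\mathrm{diag}\,P_\bullet(\cC(\Delta^\bullet))\\
\downarrow&&\downarrow\\
F(\cS(\Delta^\bullet))&\longrightarrow&F(\cC(\Delta^\bullet)).
\end{array}
\]
The top map and the vertical maps are diagonals of maps of bisimplicial sets that are degreewise weak equivalences in one direction. So they are weak equivalences, and the bottom map is one too.
\end{proof}

\begin{theorem}\label{ThmComp}
For every weakly normal variety $X$ and every projective variety $Y$, the map (\ref{CompMap}) is a weak equivalence.
\end{theorem}

\begin{proof}
We may assume $X$ and $Y$ non-empty. With $F=\Hom(-\times X,Y)$ we have a commutative square
\[
\begin{array}{ccc}
F(\cS(\Delta^\bullet))&\longrightarrow&F(\cC(\Delta^\bullet))\\
\downarrow&&\downarrow\\
\Sing^{\sa}\Mor(X,Y)&\longrightarrow&\Sing\,\Mor(X,Y)
\end{array}
\]
whose right vertical map is (\ref{CompMap}). The left vertical map is an isomorphism by proposition \ref{PropAlg}. The horizontal maps are weak equivalences by lemma \ref{LemRes} and proposition \ref{PropSing}.
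\end{proof}

\begin{corollary}\label{CorK}
Let $X$ be a weakly normal variety.
\begin{enumerate}
\item[(a)] The map $K^{\sst}(X)\ra K^{\semi}(X)$ is an equivalence.
\item[(b)] The map $K(X)\ra K^{\semi}(X)$ is an equivalence modulo every integer $n>0$.
\item[(c)] The group $L^tH^n(X)$ is the homology in degree $2t-n$ of the cone of
\[
\Hom(\Dtop\times X,C_0(\bbP^{t-1}))^+\ra\Hom(\Dtop\times X,C_0(\bbP^t))^+.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume $X$ connected. Apply theorem \ref{ThmComp} to $Y=\Grass_r(\bbC^N)$. The transition maps in $N$ are closed embeddings of function spaces, so $\Sing$ commutes with their colimit. Hence $\Hom(\Dtop\times X,\Grass)\ra\Sing\,\Mor(X,\Grass)$ is a weak equivalence. Now (a) follows from (K1), and (b) from (K2).

For (c), take $Y=\Sym^d\bbP^t$ and use that degreewise group completion preserves weak equivalences of simplicial commutative monoids \cite[Appendix Q]{FM}.
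\end{proof}

\begin{remark}
By (a), the results known for $K^{\sst}$ of smooth quasi-projective varieties hold for the original theory $K^{\semi}$. This applies to the rational Chern character isomorphism of \cite{FWRat} and to the spectral sequence of \cite{FHW}. For smooth varieties a description of morphic cohomology as in (c) is given in \cite{FWRat}.
\end{remark}

\subsection{The groups in degree zero}

For a presheaf $F$, the set $\pi_0F(\Dtop)$ is the quotient of $F(\Spec\,\bbC)$ by \emph{algebraic equivalence}. This is the equivalence relation generated by $a(t_0)\sim a(t_1)$, where $T$ is a connected affine variety, $a\in F(T)$ and $t_0,t_1\in T(\bbC)$. Corollary \ref{CorK} thus gives
\begin{equation}\label{EqKzero}
K_0^{\semi}(X)=K_0(X)/\textrm{algebraic equivalence}
\end{equation}
for weakly normal $X$; compare \cite{FWSemi}. Let $\NS(X)$ be the quotient of $\Pic(X)$ by algebraic equivalence. The determinant induces a homomorphism $K_0^{\semi}(X)\ra\NS(X)$.

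\begin{lemma}\label{LemNS}
For a connected weakly normal variety $X$ there is a natural isomorphism $L^1H^2(X)\simeq\NS(X)$.
\end{lemma}

\begin{proof}
Identify $\Sym^d\bbP^1$ with the space $\bbP^d$ of binary forms, so that addition of cycles is multiplication of forms. By corollary \ref{CorK}, the group $L^1H^2(X)$ is generated by the classes $[f]$ of morphisms $f:X\ra\bbP^d$. The relations are additivity, algebraic equivalence, and the vanishing of the constant map $\infty$. So $[f]\mapsto f^*\cO(1)$ defines a natural homomorphism $c:L^1H^2(X)\ra\NS(X)$. We construct its inverse.

A system $s=(s_0,\ldots,s_d)$ of generating sections of a line bundle $L$ defines a morphism to $\bbP^d$, hence a class $[s]$. Adding the constant cycle $\infty$ amounts to appending a zero section. Let $s'$ be another generating system of $L$. The families $(s,\tau s')$ and $(\tau s,s')$, with $\tau\in\bbA^1$, and the connectedness of the general linear group give
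\[
[s]=[(s,0)]=[(s,s')]=[(0,s')]=[(s',0)]=[s'].
\]
Thus $[s]$ depends only on $L$. It is additive in $L$, because the product of two such binary forms is a generating system of the tensor product.

Every line bundle is a difference of globally generated ones, so we obtain a homomorphism $\Pic(X)\ra L^1H^2(X)$. If $T$ is affine, a line bundle on $T\times X$ becomes globally generated after a twist by an ample bundle from $X$. Hence this homomorphism factors through $\NS(X)$, and by construction it is inverse to $c$.
\end{proof}

\section{Singular varieties}\label{SecSing}

\subsection{The Chern character}

Put $P=\bbP^2$ and let $q:P\times P\ra X=\Sym^2P$ be the quotient map. The fourfold $X$ is normal and projective. Let $h$ be the hyperplane class of $P$, and let $h_1,h_2$ be its two pull-backs to $P\times P$.

The Chern classes of a vector bundle on a singular variety can be written with K\"ahler differentials. This restricts them more than Hodge theory does, a principle studied in \cite{AK}. Here it gives the following.

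\begin{lemma}\label{LemAt}
For every vector bundle $E$ on $X$, the class $\ch_2(q^*E)$ is a multiple of $(h_1+h_2)^2$.
\end{lemma}

\begin{proof}
Let $\delta:P\ra P\times P$ be the diagonal, and consider
\[
r:\delta^*\Omega^1_{P\times P}=\Omega^1_P\oplus\Omega^1_P\ra\Omega^1_P,\qquad r(\alpha,\beta)=\alpha-\beta .
\]
Restriction to the diagonal, followed by the exterior powers of $r$, defines a ring homomorphism
\[
\rho:\bigoplus_iH^i(P\times P,\Omega^i)\ra\bigoplus_iH^i(P,\Omega^i).
\]
These rings are the complex cohomology rings of $P\times P$ and $P$. We have $\rho(h_1)=h$ and $\rho(h_2)=-h$.

Let $f$ be a regular function on an open subset of $X$. Then $q^*f$ is symmetric, so its two partial differentials agree along the diagonal, and $r$ kills $d(q^*f)$.

Choose transition matrices for $E$ and let $g_{ij}$ be their pull-backs. The Atiyah class of $q^*E$ is represented by the cocycle $g_{ij}^{-1}dg_{ij}$, and $\ch_2(q^*E)$ is a constant multiple of the trace of its square \cite{At}. Since $r$ kills every entry of $dg_{ij}$, we get $\rho(\ch_2(q^*E))=0$.

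On the other hand $\ch_2(q^*E)$ is symmetric, so it has the form $a(h_1^2+h_2^2)+b\,h_1h_2$. Its image under $\rho$ is $(2a-b)h^2$. Hence $b=2a$.
\end{proof}

\begin{theorem}\label{ThmCh}
The map $q^*$ has rank at most $5$ on $K_0^{\semi}(-)_{\bbQ}$ and rank at least $6$ on $\bigoplus_tL^tH^{2t}(-)_{\bbQ}$. Consequently there is no natural isomorphism between these functors on normal projective varieties.
\end{theorem}

\begin{proof}
The symmetric part of $H^*(P\times P,\bbQ)=\bbQ[h_1,h_2]/(h_1^3,h_2^3)$ has dimension $6$. It has the basis
\begin{equation}\label{EqBasis}
(h_1+h_2)^t\quad(0\leq t\leq4),\qquad h_1^2+h_2^2 .
\end{equation}

By (\ref{EqKzero}) the Chern character of vector bundles factors through $K_0^{\semi}$. On $P\times P$ it is an isomorphism from $K_0(P\times P)_{\bbQ}$ to rational cohomology, so it identifies $K_0^{\semi}(P\times P)_{\bbQ}$ with $H^*(P\times P,\bbQ)$. The group $K_0^{\semi}(X)$ is generated by vector bundles. By lemma \ref{LemAt} its image lies in the span of the first five classes in (\ref{EqBasis}).

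We now show that all six classes lie in the image of $\Phi\circ q^*$. Multiplication of linear forms gives a morphism $X\ra\bbP^5$ under which $\cO(1)$ pulls back to $\cO(1,1)$ on $P\times P$. Viewing $\bbP^5$ as $\Sym^5\bbP^1$, we get a class $\lambda\in L^1H^2(X)$ with $\Phi(q^*\lambda^t)=(h_1+h_2)^t$.

The identity map $X\ra\Sym^2\bbP^2$ defines a class $\mu\in L^2H^4(X)$. Its composite with $q$ is the sum, in the monoid $C_0(\bbP^2)$, of the two projections $P\times P\ra\bbP^2$. Therefore $\Phi(q^*\mu)=h_1^2+h_2^2$.
\end{proof}

\begin{remark}
In particular \cite[Theorem 1]{CL} does not hold for all projective varieties. The proof shows that no non-zero multiple of the tautological cocycle $\mu$ is the second Chern character of a virtual vector bundle, even in singular cohomology. The smooth case, proved in \cite{FWRat}, is not affected.
\end{remark}

\subsection{The Mayer--Vietoris property}

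The example below has two singular points whose local class groups contain an elliptic curve. A failure of the local class groups to come from global divisors is also what produces negative $K$-groups of normal surfaces in \cite{We}.

Let $C$ be an elliptic curve, and let $a,b\in C$ be points such that $\cO_C(a-b)$ has infinite order. Choose $c\in C\setminus\{2a,2b,a+b\}$ and put $a'=c-a$ and $b'=c-b$. The four points $a,a',b,b'$ are distinct, and there is a rational function $t$ on $C$ with simple zeros at $a,a'$ and simple poles at $b,b'$.

Let $v$ be the coordinate on $\bbP^1$. Let $S$ be the blow-up of $C\times\bbP^1$ at
\[
(a,\infty),\quad(a',\infty),\quad(b,0),\quad(b',0),
\]
and let $p:S\ra C$ be the projection. The strict transforms $E_0$ and $E_\infty$ of $C\times\{0\}$ and $C\times\{\infty\}$ are disjoint sections of $p$, each of self-intersection $-2$.

These blow-ups resolve the indeterminacy of the function $tv$, so we get a morphism
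\[
(tv,v):S\ra\bbP^1\times\bbP^1 .
\]
It contracts $E_0$ to $(0,0)$ and $E_\infty$ to $(\infty,\infty)$. It contracts no other curve, since $tv$ is non-constant on the exceptional curves and on the remaining fibres of $v$. Its Stein factorization is thus a birational morphism $\pi:S\ra X$ to a normal projective surface. The morphism $\pi$ contracts $E_0$ and $E_\infty$ to distinct points $x_0$ and $x_\infty$, and is an isomorphism elsewhere. Put
\[
U=X\setminus\{x_0\},\qquad V=X\setminus\{x_\infty\},\qquad S^\circ=U\cap V=S\setminus(E_0\cup E_\infty).
\]

The fibres of $p$ over $a$ and $b$ each have two reduced components. We write
\[
p^*(a)=A_0+A_\infty,\qquad p^*(b)=B_0+B_\infty,
\]
where $A_0,B_0$ are disjoint from $E_\infty$ and $A_\infty,B_\infty$ are disjoint from $E_0$. Set
\[
D=A_0-B_0,\qquad D'=B_\infty-A_\infty .
\]
The support of $D$ misses $E_\infty$, so $D$ defines a Cartier divisor on $U$. Likewise $D'$ defines a Cartier divisor on $V$. Since $D-D'=p^*(a-b)$, the line bundles $\cO_U(D)$ and $\cO_V(D')$ are algebraically equivalent on $S^\circ$. The same identity gives
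\begin{equation}\label{EqRes}
\cO_S(D)|_{E_\infty}\simeq\cO_C,\qquad\cO_S(D)|_{E_0}\simeq\cO_C(a-b).
\end{equation}

\begin{lemma}\label{LemMV}
No non-zero multiple of the class of $D$ lies in the image of $\NS(X)\ra\NS(S^\circ)$.
\end{lemma}

\begin{proof}
Algebraic equivalence is generated by families over smooth connected curves $T$, and a line bundle on $T\times S^\circ$ extends to the smooth variety $T\times S$. So every algebraically trivial line bundle on $S^\circ$ is the restriction of an element of $\Pic^0(S)=p^*\Pic^0(C)$.

Suppose that a line bundle $M$ on $X$ is algebraically equivalent to $\cO(nD)$ on $S^\circ$. Then
\[
\pi^*M\simeq\cO_S(nD+\alpha E_0+\beta E_\infty)\otimes p^*\xi
\]
for some integers $\alpha,\beta$ and some $\xi\in\Pic^0(C)$. The left side is trivial on $E_0$ and on $E_\infty$. Taking degrees on these curves and using (\ref{EqRes}) gives $\alpha=\beta=0$. Restriction to $E_\infty$ then shows that $\xi$ is trivial. Restriction to $E_0$ shows that $\cO_C(a-b)^{\otimes n}$ is trivial, so $n=0$.
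\end{proof}

\begin{theorem}\label{ThmMV}
For $E=L^1H^2$ and for $E=K_0^{\semi}$, the homology of
\[
E(X)\ra E(U)\oplus E(V)\ra E(U\cap V)
\]
at the middle term contains an element of infinite order.
\end{theorem}

\begin{proof}
All four varieties are normal and connected, so lemma \ref{LemNS} and (\ref{EqKzero}) apply to them. In both theories the line bundles $\cO_U(D)$ and $\cO_V(D')$ define classes with the same restriction to $U\cap V$. If $n$ times this pair comes from $E(X)$, then $nD$ lies in the image of $\NS(X)\ra\NS(S^\circ)$; for $K$-theory one takes determinants. By lemma \ref{LemMV} we have $n=0$.
\end{proof}

\begin{remark}
Blanc's theory $K^{\mathrm{st}}$ \cite{Bl} is the realization of non-connective $K$-theory. It has the Mayer--Vietoris property by \cite{TT}, and it agrees with $K^{\sst}$ on smooth varieties \cite[Theorem 2.3, Remark 2.4]{AH}. So the class of $\cO(D)$ in $K_0^{\sst}(S^\circ)$ lifts to $\pi_0K^{\mathrm{st}}(X)$. By lemma \ref{LemMV} the map $K_0^{\sst}(X)\ra\pi_0K^{\mathrm{st}}(X)$ is then not rationally surjective. Thus $K^{\sst}(X)$ is not the connective cover of $K^{\mathrm{st}}(X)$.
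\end{remark}

\appendix

\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}

\subsection{Semialgebraic sets}

We embed $\bbP^m(\bbC)$ in the space of Hermitian matrices, so that the complex points of a variety form a semialgebraic set. Below $K$ is a non-empty compact semialgebraic set.
\begin{enumerate}
\item[(S1)] A set defined from semialgebraic sets by a first-order formula is semialgebraic \cite[\S 2.2]{BCR}.
\item[(S2)] A semialgebraic map on $K$ is continuous outside a closed semialgebraic subset of smaller dimension, possibly empty \cite[Ch.~3, 2.11 and Ch.~4, 1.8]{vdD}.
\item[(S3)] If $L\subset K$ is closed and semialgebraic, the restriction $\cS(K)\ra\cS(L)$ is surjective \cite[2.6.9]{BCR}.
\item[(S4)] (\L ojasiewicz) If $s,g\in\cS(K)$ and $g$ vanishes wherever $s$ does, then $|g|^n\leq c|s|$ for some integer $n>0$ and some constant $c$ \cite[2.6.7]{BCR}.
\item[(S5)] Given a closed semialgebraic equivalence relation on $K$, there is a continuous semialgebraic map from $K$ onto a semialgebraic set whose fibres are the equivalence classes \cite{Br}, \cite[Ch.~10, 2.15]{vdD}.
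\item[(S6)] For a semialgebraic set $M$, let $\Sing^{\sa}M$ be the Kan complex of continuous semialgebraic simplices. The inclusion $\Sing^{\sa}M\ra\Sing\,M$ is a weak equivalence. This is the comparison of semialgebraic and topological homotopy groups \cite[Ch.~III, \S\S 5--6]{DK}.
\end{enumerate}

\subsection{Hilbert schemes}

We refer to \cite{Gr} for bounded families and Hilbert schemes.
\begin{enumerate}
\item[(H1)] The reduced closed subschemes of $\bbP^m$ of degree at most $d$ have finitely many Hilbert polynomials. Conversely, the supports of the members of a family of subschemes over a base of finite type have bounded degree.
\end{enumerate}
Let $H$ be the projective scheme parametrizing the subschemes $Z_h\subset\bbP^m$ whose Hilbert polynomial belongs to a given finite set of non-zero polynomials. Let $I_{h,D}$ be the space of forms of degree $D$ that vanish on the scheme $Z_h$.
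\begin{enumerate}
\item[(H2)] There is an integer $D_0\geq1$ such that, for $D\geq D_0$, the spaces $I_{h,D}$ form a subbundle of the trivial bundle $H\times\bbC[z]_D$, and $I_{h,D}$ generates the ideal sheaf of $Z_h$.
\item[(H3)] There is an integer $N$ such that the $N$-th power of the nilradical of $\cO_{Z_h}$ vanishes for every $h\in H(\bbC)$. Indeed, over a dense open subset of a reduced base, the reduction of the total space has reduced fibres, since the characteristic is zero. One concludes by noetherian induction.
\item[(H4)] The map $h\mapsto Z_h(\bbC)$ is continuous for the Hausdorff metric. Indeed the universal family is proper and flat, and flat maps of complex spaces are open \cite[Ch.~3]{Fi}.
\end{enumerate}

\end{document}
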